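\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\shP}{\mathsf{\#P}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\onto}{\twoheadrightarrow}

\title{Perfect groups and 3-manifolds and filters}
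\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed finite group $G$, we determine the complexity of detecting and counting homomorphisms and surjections $\pi_1(M)\to G$, where the input $M$ is a homology 3-sphere. The problems for surjections are $\NP$-complete and almost parsimoniously $\shP$-complete if $G$ is non-trivial and perfect. The same is true for homomorphisms if $G$ is non-solvable. The other cases are trivial, and hardness persists for hyperbolic $M$. Kuperberg and Samperton treated simple groups with a parsimonious reduction, and conjectured that one exists for all perfect groups. We disprove this conjecture, and give a necessary and sufficient condition for such a reduction for a large class of groups. We also prove their conjecture on fibered 3-manifolds.

The main tool is a polynomial-time surgery construction that imposes any given relations on the bounded-order quotients of a 3-manifold group, modulo their solvable radicals.
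\end{abstract}

\section{Introduction}

\subsection{Statement of results}

Our 3-manifolds are closed, connected and oriented unless we say otherwise. For a finite group $G$, let $H(M,G)$ be the set of homomorphisms $\pi_1(M)\to G$, and let $Q(M,G)$ be the set of normal subgroups of $\pi_1(M)$ with quotient isomorphic to $G$. We also use this notation with a group in place of $M$. Throughout, $G$ is fixed and a triangulation of $M$ is the input.

Kuperberg and Samperton \cite{KS} proved that if $G$ is non-abelian and simple, then $\#Q(M,G)$ is parsimoniously $\shP$-complete for homology 3-spheres. A homology 3-sphere has a perfect fundamental group, so the largest class of targets for which one can hope to prove hardness is that of all non-trivial perfect groups. Our first theorem covers this class.

\begin{theorem}\label{th:main}
Let $G$ be a fixed finite group, and let the input $M$ be a triangulated hyperbolic homology 3-sphere.
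\begin{enumerate}
\item If $G$ is non-trivial and perfect, then $\#Q(M,G)$ is almost parsimoniously $\shP$-complete, and deciding whether it is non-zero is Karp $\NP$-complete. Otherwise $\#Q(M,G)$ is constant.
\item If $G$ is non-solvable, then $\#H(M,G)$ is almost parsimoniously $\shP$-complete, and deciding whether it exceeds $1$ is Karp $\NP$-complete. Otherwise $\#H(M,G)=1$.
\end{enumerate}
For any fixed $B$, both hard decision problems remain $\NP$-hard under the promise that, when the answer is no, $\pi_1(M)$ has no non-trivial quotient of order at most $B$.
\end{theorem}

``Almost parsimonious'' has the same meaning as in \cite{KS}: the original count is recovered from the value of the invariant alone. Kuperberg and Samperton conjectured that the word ``almost'' is unnecessary in part 1 \cite[Sec.~5.3]{KS}. This turns out to be false. To say what is true, call a finite group \emph{prime} if it has a unique minimal normal subgroup and that subgroup is non-abelian. Say that $G$ has an \emph{isolated prime quotient} if $\#Q(G,A)=1$ for some prime group $A$. Examples include all prime groups, and all perfect groups with a unique maximal normal subgroup.

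\begin{theorem}\label{th:exact}
Fix a finite group $G$ with an isolated prime quotient, a 3-manifold $Y$, and an integer $B\ge|G|$. A 3-CNF formula with $N$ solutions can be converted in polynomial time to a triangulated hyperbolic 3-manifold $M$ with
\[ H_1(M)\cong H_1(Y),\qquad \#Q(M,G)=N\cdot\#Q(Y,G). \]
Every prime or solvable quotient of $\pi_1(M)$ of order at most $B$ is also a quotient of $\pi_1(Y)$. If $b_1(Y)>0$, then $M$ fibers over the circle.
\end{theorem}

Call a non-trivial finite perfect group $G$ \emph{parsimonious} if $\#Q(M,G)$ is parsimoniously $\shP$-complete for homology 3-spheres.

\begin{corollary}\label{c:pars}
\leavevmode
\begin{enumerate}
\item A perfect group $G$ with an isolated prime quotient is parsimonious if and only if $\#Q(Y,G)=1$ for at least one homology 3-sphere $Y$. Such a $Y$ exists if $G$ has trivial solvable radical.
\item A direct product of non-abelian simple groups is parsimonious if and only if some isomorphism type occurs exactly once among the factors. So $\Alt(5)\times\Alt(5)$ is not parsimonious.
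\item Let $\tilde J$ be the universal central extension of a non-abelian simple group $J$, and let $Z$ be a central subgroup. Then $\tilde J/Z$ is parsimonious if and only if $Z$ is $\Aut(J)$-invariant. So the double cover of the Suzuki group $\mathrm{Sz}(8)$ is not parsimonious.
\end{enumerate}
\end{corollary}

The negative statements use no complexity assumption. The next corollary proves the conjecture on fibered manifolds in \cite[Sec.~5.2]{KS}.

\begin{corollary}\label{c:fibered}
Let $G$ be finite, non-abelian and simple. A 3-CNF formula with $N$ solutions can be converted in polynomial time to a hyperbolic homology $S^2\times S^1$ that fibers over the circle and satisfies
\[ \#Q(M,G)=N,\qquad \#H(M,G)=|\Aut(G)|\,N+|G|. \]
\end{corollary}

\begin{corollary}\label{c:more}
\leavevmode
\begin{enumerate}
\item For every finite non-solvable $G$, the hardness conclusions of Theorem~\ref{th:main}(1) hold for fibered hyperbolic 3-manifolds.
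\item For every fixed $d$, it is $\NP$-hard to distinguish hyperbolic homology 3-spheres that have a connected 5-sheeted cover from those that have no connected cover of degree $2,\dots,d$.
\end{enumerate}
\end{corollary}

The proofs rest on the following construction, which we call a \emph{filter}. It resembles a plus construction for quotients of bounded order.

\begin{theorem}\label{th:filter}
Fix $B$. Given a surgery diagram of a 3-manifold $X$ and a list of words with normal closure $K\unlhd\pi_1(X)$, one can construct in polynomial time a triangulated hyperbolic 3-manifold $M$ with $H_1(M)\cong H_1(X)$ and with bijections
\[ H(M,G)\cong\{f\in H(X,G)\mid f(K)\text{ is solvable}\}\qquad(|G|\le B) \]
that are natural in $G$. If the linking matrix of the diagram has a zero row, then $M$ fibers over the circle.
\end{theorem}

Here is the plan. We build one gadget: a substitute for a handlebody that has exactly those bounded-order representations of the handlebody whose image is solvable. It can be inserted along any tuple of loops, and this gives Theorem~\ref{th:filter}. We then encode truth assignments as homomorphisms and use the filter to enforce the clauses. The filter has no effect on abelian chief factors, so these need a separate argument. For Theorem~\ref{th:main} we arrange that they contribute equally for all solutions. For Theorem~\ref{th:exact} we control them with an acyclic 4-dimensional cobordism. No reversible circuits are needed.

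The existence of the gadget depends on the classification of finite simple groups and on the next result. Let $\MCG_*(\Sigma_g)$ be the pointed mapping class group of the closed surface of genus $g$. The \emph{Schur invariant} of $f:\pi_1(\Sigma_g)\to E$ is $\sch(f)=f_*[\Sigma_g]\in H_2(E)$. It vanishes if $f$ factors through a free group.

\begin{theorem}[Dunfield--Thurston {\cite[Thm.~6.23]{DT}}, as stated in {\cite[Thm.~1.4]{KS}}]\label{th:dt}
For each finite group $E$ and all sufficiently large $g$, the group $\MCG_*(\Sigma_g)$ is transitive on the surjections $\pi_1(\Sigma_g)\onto E$ with Schur invariant $0$.
\end{theorem}

\subsection{Related work}

The closest result is the theorem of \cite{KS} quoted above. It has an analogue for knots, again with simple targets \cite{KS2}. Samperton and Wei{\ss} \cite{SW} showed that counting homomorphisms from a finitely presented group to any fixed non-abelian finite group is $\shP$-hard under Turing reduction. Galindo's dichotomy for Turaev--Viro invariants \cite{Galindo} implies the same for 3-manifold groups. His reduction uses graph manifolds with large first Betti number, and it does not address the existence problems.

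Samperton and Wei{\ss} list four problems, namely detecting and counting homomorphisms and surjections, and report that dichotomies for three of them are open. Theorem~\ref{th:main} settles all four for homology 3-spheres. Elder, Shen and Wei{\ss} \cite{ESW} proved that detecting a surjection from a finitely presented group onto a non-nilpotent dihedral group is $\NP$-complete. To our knowledge, the corresponding statement for all non-solvable targets, which follows from Corollary~\ref{c:more}, is new even for finitely presented groups.

Several ideas below have earlier sources. Theorem~\ref{th:dt} builds on work of Livingston \cite{Livingston}. Dunfield and Thurston \cite{DT} deduced alternating actions for simple targets by applying it to direct powers, and we adapt their argument to fiber products. Fixing unwanted homomorphisms by comparing group orders is an idea from \cite{KS}. Sawin and Wood \cite{SaW} describe the possible finite quotients of 3-manifold groups by studying one minimal extension at a time; we do the same, but do not use their results. Making the input hyperbolic with twists that the invariant cannot detect is due to Samperton \cite{Samperton} for knots and to Ennes and Maria \cite{EM} for closed manifolds. We give a version that also preserves integral homology and produces fibrations.

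\section{Complexity and algorithms}

From now on we fix $B$, enlarged if necessary so that $B\ge60$, and put $h=\lceil\log_2B\rceil$. A group is \emph{small} if its order is at most $B$. Every generating set of a small group contains a generating subset with at most $h$ elements. A bijection between sets of homomorphisms is \emph{natural} if it commutes with all homomorphisms between small target groups. A natural bijection preserves images.

\subsection{Complexity classes}

A function $c$ is \emph{almost parsimoniously} $\shP$-hard if every $b\in\shP$ has the form $b=f\circ c\circ g$ with $f,g\in\FP$. It is \emph{parsimoniously} $\shP$-hard if $f$ can be the identity. Counting the solutions of a 3-CNF formula is parsimoniously $\shP$-complete \cite{AB}. The functions $\#H(M,G)$ and $\#Q(M,G)$ lie in $\shP$ \cite[Sec.~2.3]{KS}, and the associated decision problems lie in $\NP$, so only hardness needs proof. A \emph{formula} will mean a CNF formula with at most four literals in each clause.

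\subsection{Surgery diagrams}\label{ss:surgery}

A \emph{surgery diagram} is a diagram of an oriented link in $S^3$ with integer framings, written in unary. Its linking matrix presents the first homology of the surgered manifold, and loops are given by words in the Wirtinger generators. The following standard operations take polynomial time: drawing disjoint knots or bouquets that represent given words, inserting a fixed link pattern along each bouquet, and triangulating the surgered manifold. Every 3-manifold $Y$ has a surgery diagram \cite{GS}. If $b_1(Y)>0$, we use handle slides to choose one whose linking matrix has a zero row.

We will use the following \emph{handle construction}. Start with a diagram of $Y$ with linking matrix $\Lambda$. Let $r_1,\dots,r_n$ be words in its Wirtinger generators and new letters $t_1,\dots,t_n$, where $r_i$ is $t_i$ times a product of commutators. Add $n$ split $0$-framed unknots with meridians $t_i$, and then $0$-framed knots $\ell_i$ representing the $r_i$. The resulting manifold $X$ has linking matrix $\Lambda\oplus\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$, so $H_1(X)\cong H_1(Y)$. There is a cobordism $W$ from $Y$ to $X$ with $n$ 1-handles and $n$ 2-handles, and
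\[ \pi_1(W)=\big(\pi_1(Y)*\langle t_1,\dots,t_n\rangle\big)/\langle\!\langle r_1,\dots,r_n\rangle\!\rangle. \]
Turning $W$ upside down shows that $\pi_1(X)\to\pi_1(W)$ is onto, with kernel normally generated by the meridians of the $\ell_i$.

\begin{lemma}\label{l:sphere}
Every finite perfect group is a quotient of the fundamental group of a homology 3-sphere.
\end{lemma}

\begin{proof}
Choose generators $t_i$, and write each as a product $c_i$ of commutators of words in them. Apply the handle construction to $S^3$ with $r_i=t_ic_i^{-1}$.
\end{proof}

\subsection{Hyperbolic and fibered manifolds}

We use two known results. Suppose that a link has a prime, twist-reduced diagram in which every twist region has at least 6 crossings and every component passes through at least 7 twist regions, counted with multiplicity. By Futer and Purcell \cite[Thm.~1.7]{FP} and geometrization, every non-trivial surgery on all of its components is hyperbolic. Next, suppose that each generator $\sigma_i$ occurs in a braid word, always with the same sign depending on $i$. By Stallings \cite{Stallings}, the closed braid is a fibered link, whose fiber is a Seifert surface for the braid orientation.

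\begin{lemma}\label{l:geom}
A surgery diagram of $X$ can be converted in polynomial time to a surgery diagram of a hyperbolic manifold $M$ with $H_1(M)\cong H_1(X)$ and with natural bijections $H(M,G)\cong H(X,G)$ for small $G$. If the linking matrix has a zero row, then $M$ fibers over the circle.
\end{lemma}

\begin{proof}
If some component has a zero row, subtract each other component from it by a handle slide. The new linking matrix annihilates $(1,\dots,1)$.

Use Vogel's algorithm \cite{Vogel} to present the oriented link as a closed braid on $m\ge3$ strands. For each pair of strands and each $c\in\{1,2\}$, append a word $uu^{-1}$, where $u$ brings that pair to positions $c$ and $c+1$. Write the result as a product of at least seven \emph{rounds}
\[ \prod_{i\text{ odd}}\sigma_i^{e_i}\prod_{i\text{ even}}\sigma_i^{e_i},\qquad e_i\in\{0,\pm1\}, \]
with one round for each letter and with empty rounds before, between and after these. Call each factor $\sigma_i^{e_i}$ a \emph{slot}, odd or even according to $i$. The \emph{type} of a slot is the unordered pair of link components, possibly equal, that contain its two strands. Because of the words $uu^{-1}$, each type that occurs has $p>0$ odd slots and $p'>0$ even slots. Put $e=B!$. Insert $ep'$ positive full twists at each odd slot of that type and $ep$ negative full twists at each even one, carrying the framings along. Let $M$ be the result.

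Inserting $k$ full twists at a slot of type $\{\alpha,\beta\}$ adds $kvv^T$ to the linking matrix, where $v$ is the sum of the basis vectors of $\alpha$ and $\beta$. These changes cancel, so the linking matrix is unchanged. The insertion also amounts to drilling out a circle around the slot and refilling it along $\mu\lambda^{\mp k}$ instead of the meridian $\mu$. Since $e$ divides $k$, a homomorphism to a small group kills one slope if and only if it kills the other. This gives the bijections.

Sort the faces of the new diagram into columns $0,\dots,m$, where column $i$ lies between positions $i$ and $i+1$. Columns $0$ and $m$ are single faces. In any other column, a face is either a bigon inside a slot or runs between two consecutive slots; in the latter case it meets exactly one slot of each adjacent column that has slots. Hence the twist regions are the slots, and two faces share at most one edge. So the diagram is prime. If two distinct crossings have the same pair of opposite faces, then they lie in one column $i$ and the faces lie in columns $i\pm1$. As $m\ge3$, one of these faces meets only one slot of column $i$, so the crossings lie in the same twist region. Thus the diagram is twist-reduced. Each slot has at least $2e-1$ crossings, and each strand meets a slot in every round. So $M$ is hyperbolic.

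All odd slots are positive and all even slots are negative, so the link is fibered. If the linking matrix annihilates $(1,\dots,1)$, then the framings are the boundary slopes of the fiber, and the fibration extends over $M$.
\end{proof}

\section{Group theory}

For a finite group $G$, let $\Rad(G)$ be its largest solvable normal subgroup and $G_\per$ its largest perfect subgroup. For a finitely generated group $\Gamma$, let $\Gamma_B$ be its quotient by the intersection of the kernels of all homomorphisms to small groups. This is a finite group. The lemmas in this section are standard.

\subsection{Prime quotients}

\begin{lemma}\label{l:prime}
\leavevmode
\begin{enumerate}
\item A prime group has trivial radical. If a surjection onto a prime group kills a finite intersection of normal subgroups, then it kills one of them.
\item A non-solvable normal subgroup of a finite group $G$ has non-trivial image in some prime quotient of $G$.
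\end{enumerate}
\end{lemma}

\begin{proof}
Every non-trivial normal subgroup of a prime group contains the minimal one, which is perfect. So iterated commutators of non-trivial normal subgroups are non-trivial, and part 1 follows. For part 2, choose a non-abelian chief factor of $G$ inside the given subgroup, and divide $G$ by its centralizer.
\end{proof}

\subsection{Joint surjectivity}

\begin{lemma}\label{l:joint}
Let $R\unlhd\Gamma$, and let $U_1,\dots,U_r\le R$ be distinct normal subgroups of $\Gamma$ such that $R/U_i$ is a non-abelian minimal normal subgroup of $\Gamma/U_i$. Then $R\to\prod_iR/U_i$ is onto. In particular, a perfect normal subgroup $L$ of a finite group $P$ is the normal closure of one element.
\end{lemma}

\begin{proof}
For $j\ne i$, the group $U_j$ maps onto $R/U_i$. Since $R/U_i$ is perfect, so does the iterated commutator of these $U_j$, which lies in their intersection. This proves surjectivity. Now take $\Gamma=P$ and $R=L$, and let the $U_i$ be all the maximal $P$-normal proper subgroups of $L$. We obtain an element of $L$ that lies in none of them.
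\end{proof}

\begin{lemma}\label{l:schur}
Let $E_i=T_i\rtimes C$ with each $T_i$ perfect, and let $E=(\prod_iT_i)\rtimes C$ be their fiber product over $C$. Then $H_2(E)\to\prod_iH_2(E_i)$ is injective.
\end{lemma}

\begin{proof}
For a split extension with perfect kernel $T$, the Lyndon--Hochschild--Serre spectral sequence gives a natural exact sequence
\[ 0\to H_2(T)_C\to H_2(T\rtimes C)\to H_2(C)\to0. \]
Indeed the row with coefficients $H_1(T)$ vanishes, and the section kills the differentials that leave the bottom row. By the K\"unneth formula, $H_2(\prod_iT_i)_C=\bigoplus_iH_2(T_i)_C$. Comparing the sequences proves the claim.
\end{proof}

\section{Proofs of the theorems}

\subsection{A relative form of Theorem~\ref{th:dt}}

Let $F$ be the free group on $a_1,\dots,a_h$. Let $\bar F$ be its quotient by the intersection of the kernels of all homomorphisms to small solvable groups. Then $\bar F$ is finite and solvable. For $g>h$, let
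\[ \pi=\pi_1(\Sigma_g)=\langle a_1,b_1,\dots,a_g,b_g\mid[a_1,b_1]\cdots[a_g,b_g]\rangle. \]
Killing all generators except $a_1,\dots,a_h$ gives maps $\pi\onto F\onto\bar F$, whose composite we call $q$.

Let $J$ be a small prime group with minimal normal subgroup $T$ such that $J/T$ is solvable, and let $\alpha:\bar F\onto J/T$. The fiber product $E=\bar F\times_{J/T}J$ is an extension of $\bar F$ in which the kernel $T$ is a minimal normal subgroup.

This extension splits. To see this, choose $J_0\le J$ minimal with $J_0T=J$. Then $J_0\cap T$ lies in the Frattini subgroup of $J_0$, so it is nilpotent and $J_0$ is solvable. Since $F$ is free, $F\to J/T$ lifts to $J_0$. The lift factors through $\bar F$ by the definition of $\bar F$, and so it gives a section.

Let $E_1,\dots,E_r$, with kernels $T_1,\dots,T_r$, represent these extensions up to isomorphism over $\bar F$. They do not depend on $g$. Define
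\[ \Omega_i=\{\ker f\mid f:\pi\onto E_i\text{ lifts }q,\ \sch(f)=0\}. \]
These sets are finite and pairwise disjoint. The stabilizer $\Gamma_q$ of $q$ in $\MCG_*(\Sigma_g)$ acts on each of them.

We need a lower bound on $|\Omega_i|$. Let $T_i$ have $d$ generators. Define $f$ on the first $h$ handles by composing $q$ with a section. On the next $d$ handles, send the $a_j$ to generators of $T_i$ and the $b_j$ to $1$. On each remaining handle, send $(a_j,b_j)$ to any pair $(u,1)$ or $(1,u)$ with $u\in T_i$. Every such $f$ is onto, lifts $q$, and factors through a free group. Hence
\begin{equation}\label{e:size}
|\Omega_i|\ge(2|T_i|-1)^{g-h-d}/|\Aut(E_i)|.
\end{equation}

\begin{proposition}\label{p:refine}
If $g$ is large, then every element of $\prod_i\Alt(\Omega_i)$ is induced by some $\phi\in\Gamma_q$ such that $\phi$ is a product of Dehn twists about separating curves, and $f\circ\phi=f$ for every homomorphism $f$ from $\pi$ to a small solvable group.
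\end{proposition}

\begin{proof}
Step 1: We show that the image $\Delta$ of $\Gamma_q$ in $\prod_i\Sym(\Omega_i)$ contains $\prod_i\Alt(\Omega_i)$. Choose an ordered list of six distinct elements of each $\Omega_i$, and a surjection for each of them. Together these give a map from $\pi$ to the fiber product over $\bar F$ of six copies of each $E_i$. This map is onto by Lemma~\ref{l:joint}, applied with $R=\ker q$. Its Schur invariant is $0$ by Lemma~\ref{l:schur}. The fiber product does not depend on $g$, so by Theorem~\ref{th:dt} any two such maps differ by a mapping class, which necessarily lies in $\Gamma_q$.

Thus $\Delta$ is 6-transitive on each $\Omega_i$ and transitive on $\Omega_i\times\Omega_j$ for $i\ne j$. By the classification of finite simple groups, a 6-transitive finite permutation group contains the alternating group \cite{Cameron}. So the commutator subgroup $\Delta'$ projects onto each $\Alt(\Omega_i)$. By Hall's lemma \cite[Lem.~3.7]{DT}, it is the full product unless two of the projections differ by an isomorphism. Such an isomorphism would come from a bijection $\Omega_i\to\Omega_j$, whose graph would be the smaller of the two $\Delta'$-orbits on $\Omega_i\times\Omega_j$. Then $\Delta$ would preserve this graph, contrary to transitivity.

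Now let a normal subgroup of $\Gamma_q$ act non-trivially on each $\Omega_i$. Taking commutators, we see that its image meets each simple group $\Alt(\Omega_i)$ in a non-trivial normal subgroup. So its image also contains $\prod_i\Alt(\Omega_i)$. We apply this to two subgroups.

Step 2: Let $\cS_j\unlhd\MCG_*(\Sigma_g)$ consist of the classes that fix every homomorphism to a solvable group of order at most $j$. Put $\cS=\cS_B$, and note that $\cS\le\Gamma_q$. Let $G$ be solvable of order $j>1$, with a minimal normal subgroup $V$. Then $\cS_{j-1}$ preserves each fiber of $\Hom(\pi,G)\to\Hom(\pi,G/V)$. A non-empty fiber is an affine space over the cocycle space $Z^1(\pi;V)$, which has at most $B^{2g}$ elements, and $\cS_{j-1}$ acts on it by affine maps. So $\cS_{j-1}/\cS_j$ embeds in a product of groups each of order $\exp(O(g^2))$.

It follows that every simple subquotient of $\MCG_*(\Sigma_g)/\cS$ has order $\exp(O(g^2))$. By \eqref{e:size}, $\Alt(\Omega_i)$ is much larger than this. Hence $\cS$ acts non-trivially on $\Omega_i$.

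Step 3: Let $\cK\unlhd\MCG_*(\Sigma_g)$ be generated by the twists about separating curves. Since $T_i$ is not nilpotent, it has elements $u,v$ such that $[u,v]$ does not centralize $\langle u,v\rangle$. Define $f$ as in the proof of \eqref{e:size}, except that the last two handles go to $(u,v)$ and $(v,u)$. This $f$ still factors through a free group, so $\ker f\in\Omega_i$. The twist about the curve that cuts off the last handle conjugates $a_g,b_g$ by $[a_g,b_g]^{\pm1}$ and fixes the other generators. It lies in $\Gamma_q$. It changes $f$, but not on a set of generators whose images generate $E_i$, so it changes $\ker f$. Thus $\cK\cap\Gamma_q$ acts non-trivially on $\Omega_i$.

The images of $\cS$ and $\cK\cap\Gamma_q$ both contain the perfect group $\prod_i\Alt(\Omega_i)$. Hence so does the image of their commutator, which lies in $\cS\cap\cK$.
\end{proof}

\subsection{The gadget and the filter}

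\begin{lemma}\label{l:gadget}
Let $\cH$ be a handlebody of genus $h$. There is a link in $\cH$, whose components bound disjoint oriented surfaces in $\cH$ and have framings $\pm1$, such that the surgered manifold $\cH'$ has the following property. A homomorphism from $\pi_1(\partial\cH)$ to a small group extends over $\cH'$ if and only if it extends over $\cH$ and has solvable image. The extension over $\cH'$ is unique.
\end{lemma}

\begin{proof}
Take the standard Heegaard splitting $\cH=\cA\cup_{\Sigma_g}\cC$ of large genus, where $\cA$ is a compression body containing $\partial\cH$ and $\cC$ is a handlebody. The kernel $K_\cA$ of $\pi\onto\pi_1(\cA)$ is normally generated by $a_{h+1},\dots,a_g$. The kernel $K_\cC$ of $\pi\onto\pi_1(\cC)$ is normally generated by $b_1,\dots,b_g$. Thus $\pi_1(\cH)=\pi/K_\cA K_\cC=F$.

The groups $\pi_1(\cA)$ and $\pi_1(\cC)$ have $g+h$ and $g$ generators. So at most $|T_i|^{g+h}$ members of $\Omega_i$ contain $K_\cA$, and at most $|T_i|^g$ contain $K_\cC$. By \eqref{e:size}, some even permutation of $\Omega_i$ moves the second set off the first. Realize these permutations simultaneously by a class $\phi$ from Proposition~\ref{p:refine}. Then
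\begin{equation}\label{e:apart}
\text{no member of any }\Omega_i\text{ contains both }K_\cA\text{ and }\phi(K_\cC).
\end{equation}
Reglue $\cC$ by $\phi$ to obtain $\cH'$, with $\pi_1(\cH')=\pi/K_\cA\,\phi(K_\cC)$. This regluing is $\pm1$ surgery on separating curves in distinct parallel copies of $\Sigma_g$, and each curve bounds a surface in its own copy.

Since $\phi$ fixes all homomorphisms to small solvable groups, $\pi_1(\cH')$ and $\pi_1(\cH)$ have the same such homomorphisms, viewed as maps on $\pi_1(\cA)$. They are determined by their restrictions to $\partial\cH$, since $\pi_1(\partial\cH)\to F$ is onto. It remains to show that $\pi_1(\cH')$ has no small non-solvable quotient.

Otherwise let $J$ be one of least order, and write $f:\pi\onto J$ for the induced map. All proper quotients of $J$ are solvable, so $J$ is prime and $J/T$ is solvable, where $T$ is the minimal normal subgroup. By the previous paragraph, $f$ modulo $T$ factors through $F$, so it equals $\alpha\circ q$ for some $\alpha:\bar F\onto J/T$. The group $f(\ker q)\le T$ is normal in $J$, and it is non-trivial because $\bar F$ is solvable. So it equals $T$, and $(q,f)$ maps $\pi$ onto $\bar F\times_{J/T}J$. This map kills $K_\cA$ and $\phi(K_\cC)$. In particular it factors through the free group $\pi/\phi(K_\cC)$, so its Schur invariant is $0$. Its kernel therefore lies in some $\Omega_i$, contradicting \eqref{e:apart}.
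\end{proof}

The gadget depends only on $B$, so the algorithm below can store it as a constant.

\begin{proof}[Proof of Theorem~\ref{th:filter}]
List all conjugates of the given words by words of length at most $B$ in the Wirtinger generators. For any homomorphism $f$ from $\pi_1(X)$ to a small group, the images of these conjugates generate $f(K)$, and some $h$ of them suffice. Hence $f(K)$ is solvable if and only if every $h$-tuple from the list has images that generate a solvable group.

There are polynomially many such tuples. For each one, draw a copy of $\cH$, joined to the basepoint by a path, whose free generators represent the tuple. Make these copies disjoint from each other and from the surgery link, and replace each by $\cH'$. Apply van Kampen's theorem along their boundaries. By Lemma~\ref{l:gadget}, the homomorphisms from the new fundamental group to a small group correspond naturally to those $f$ for which $f(K)$ is solvable.

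The new surgery curves bound disjoint surfaces that miss the old link. So the linking matrix changes by a direct sum with a diagonal matrix with entries $\pm1$. This preserves first homology and any zero row. Now apply Lemma~\ref{l:geom} and triangulate.
\end{proof}

\subsection{Formulas}\label{ss:formulas}

Fix a 3-manifold $Y$, put $P=\pi_1(Y)_B$, and let $L$ be a perfect normal subgroup of $P$. By Lemma~\ref{l:joint}, $L$ is the normal closure of an element $a$. For a finite set $S$, define the fiber power
\[ D_S=\{(\bar p,(p_x)_{x\in S})\in P/L\times P^S\mid p_xL=\bar p\text{ for all }x\}. \]
Thus $D_\emptyset=P/L$, and $D_{\{x\}}\cong P$. The group $D_S$ is generated by the diagonal image of $P$ and the copies $L_x$ of $L$ in the coordinates $x\in S$.

A Boolean variable will be encoded by a group $\Theta$ with two homomorphisms $\theta_0,\theta_1:\Theta\to P$. We use two encodings:
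\begin{itemize}
\item[(I)] $\Theta=\pi_1(Y)$, the map $\theta_0$ is the quotient map, and $\theta_1=a\theta_0a^{-1}$;
\item[(II)] $\Theta=\langle t\rangle\cong\Z$, with $\theta_0(t)=1$ and $\theta_1(t)=a$.
\end{itemize}
In both cases the elements $\theta_0(u)^{-1}\theta_1(u)$ normally generate $L$. For (I), this holds because killing them makes $a$ central, which makes the perfect group $L$ abelian.

Let $\Pi=\pi_1(Y)*\Theta_1*\dots*\Theta_n$, where each $\Theta_i$ is a copy of $\Theta$. For $x\in\{0,1\}^n$, let $s_x:\Pi\to P$ be the quotient map on the first factor and $\theta_{x_i}$ on $\Theta_i$. These maps agree modulo $L$. So for each $S\subseteq\{0,1\}^n$ they combine to give $s_S:\Pi\to D_S$.

\begin{lemma}\label{l:onto}
The map $s_S$ is onto.
\end{lemma}

\begin{proof}
The image contains the diagonal. For $u\in\Theta_i$, it therefore contains the element that equals $\theta_0(u)^{-1}\theta_1(u)$ where $x_i=1$ and is trivial elsewhere. Conjugating by the diagonal, we obtain the diagonal copy of $L$ on the coordinates with $x_i=1$, and hence also on those with $x_i=0$. Since $L$ is perfect, the commutator of the diagonal copies on two sets of coordinates is the diagonal copy on their intersection. So the image contains each $L_x$.
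\end{proof}

\begin{lemma}\label{l:local}
Given a formula with solution set $S\subseteq\{0,1\}^n$, let $K=\ker s_S$. One can compute in polynomial time a list of words with normal closure $K_*\le K$ such that, for every homomorphism $f$ from $\Pi$ to a small group, $f(K_*)$ is solvable if and only if $f(K)$ is solvable.
\end{lemma}

\begin{proof}
For each set $I$ of at most $h+4$ variables, let $\Pi_I$ be the free product of $\pi_1(Y)$ and the $\Theta_i$ with $i\in I$. Let $S_I\subseteq\{0,1\}^I$ consist of the assignments that satisfy all clauses whose variables lie in $I$. Let $K_I$ be the kernel of $\Pi_I\to D_{S_I}$. It is finitely generated, and up to renaming variables there are boundedly many possibilities for it. Every solution restricts to a member of $S_I$, so $K_I\le K$. Our list consists of generators of all the $K_I$.

Suppose that $f(K_*)$ is solvable and $f(K)$ is not. By Lemma~\ref{l:prime} we may assume that $f$ maps onto a prime group $J$, with $f(K_*)=1$ and $f(K)\ne1$. Let $\rho:P\to J$ be induced by the first free factor. Choose $I_0$ with $|I_0|\le h$ and $f(\Pi_{I_0})=J$. If $I\supseteq I_0$ and $|I|\le h+4$, then $f|_{\Pi_I}$ is onto and kills $K_I$. By Lemma~\ref{l:prime}, it factors through one coordinate of $D_{S_I}$. That is, either it factors through $\Pi_I\to P/L$, or it equals $\rho\circ s_y$ for some $y\in S_I$.

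If $\rho(L)=1$, then in both cases it factors through $\Pi_I\to P/L$. Letting $I$ vary shows that $f$ factors through $\Pi\to P/L$. If $\rho(L)\ne1$, then only the second case occurs, and $\rho\theta_0\ne\rho\theta_1$. So for each $i$ there is a unique $x_i$ with $f|_{\Theta_i}=\rho\theta_{x_i}$, and $f=\rho\circ s_x$. Taking $I$ to be $I_0$ together with the variables of a clause shows that $x$ satisfies that clause, so $x\in S$. Either way $f(K)=1$, a contradiction.
\end{proof}

The \emph{support} of a homomorphism $\beta$ defined on $D_S$ is the set of $x$ with $\beta(L_x)\ne1$. The groups $\beta(L_x)$ are perfect and commute with each other, so no non-trivial one lies in the product of the others. Hence if the target is small, the support has at most $h$ elements. Homomorphisms with support $S'$ correspond bijectively to homomorphisms from $D_{S'}$ with full support.

\subsection{Proof of Theorem~\ref{th:main}}

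\begin{proposition}\label{p:count}
Fix $Y$ and $B$. A formula with $n$ variables and $N$ solutions can be converted in polynomial time to a hyperbolic manifold $M$ with $H_1(M)\cong H_1(Y)^{n+1}$, fibered if $b_1(Y)>0$, such that the number of surjections from $\pi_1(M)$ onto each small group $G$ is
\begin{equation}\label{e:count}
\sum_{k=0}^hc_k(G,n)\binom Nk.
\end{equation}
The integers $c_k(G,n)$ do not depend on the formula and are computable in time polynomial in $n$. In the range $2^n\ge k$, they are non-negative and non-decreasing in $n$. If $G$ is non-solvable, then $c_0(G,n)=0$. If in addition $G$ is a quotient of $\pi_1(Y)$, then $c_1(G,n)\ge1$.
\end{proposition}

\begin{proof}
Take $L=P_\per$ and encoding (I). Then $\Pi$ is the fundamental group of the connected sum of $n+1$ copies of $Y$. Apply Theorem~\ref{th:filter} to this sum and the words of Lemma~\ref{l:local}. Put $\bar G=G/\Rad(G)$. Surjections $\pi_1(M)\onto G$ correspond to surjections $\Pi\onto G$ that lift $\beta\circ s_S$ for some $\beta:D_S\onto\bar G$. By Lemma~\ref{l:onto}, this $\beta$ is unique.

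Let $\rho_\beta:P\to\bar G$ be the composite of $\beta$ with the diagonal. On $\Theta_i$, the map $s_S$ is the conjugate of the diagonal map by $(a^{x_i})_{x\in S}\in L^S$. So on every free factor, $\beta\circ s_S$ is conjugate in $\bar G$ to $\rho_\beta$. For a subgroup $J\le G$ that maps onto $\bar G$, let $\lambda(J,\rho)$ be the number of lifts of $\rho:P\to\bar G$ to $J$. Conjugate maps have equally many lifts, so $\beta\circ s_S$ has $\lambda(J,\rho_\beta)^{n+1}$ lifts to $J$. By M\"obius inversion in the subgroup lattice, the number of its surjective lifts to $G$ is
\[ \nu_n(\beta)=\sum_{J\onto\bar G}\mu(J,G)\,\lambda(J,\rho_\beta)^{n+1}. \]
This depends only on $n$ and $\rho_\beta$, and not on the bit strings in $S$. Define $c_k(G,n)$ as the sum of $\nu_n(\beta)$ over all surjections $\beta:D_{\{1,\dots,k\}}\onto\bar G$ with full support. Sorting the maps $\beta:D_S\onto\bar G$ by their supports gives \eqref{e:count}. Each $c_k(G,n)$ is a fixed integer combination of $(n+1)$st powers, so it is easy to compute.

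If $k\le2^n$, choose any $k$-element set $S\subseteq\{0,1\}^n$. Then $c_k(G,n)$ counts certain surjections $\Pi\onto G$, so it is non-negative. Append a $0$ to each string in $S$, and extend each surjection by repeating its first factor on $\Theta_{n+1}$. This shows that $c_k(G,n)\le c_k(G,n+1)$. If $G$ is non-solvable, then $\bar G$ is not a quotient of the solvable group $D_\emptyset$, so $c_0=0$. In that case any $\rho:P\onto G$ gives a surjection $\rho\circ s_{(0,\dots,0)}$ counted by $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The trivial cases hold because quotients of $\pi_1(M)$ are perfect. So let $G$ be non-solvable, and take $B\ge|G|$. By Lemma~\ref{l:sphere}, some homology 3-sphere $Y$ has $G_\per$ as a quotient of its fundamental group. Proposition~\ref{p:count} then produces hyperbolic homology 3-spheres $M$. If $N=0$, then $\pi_1(M)$ has no non-trivial small quotient, because any such quotient would be non-solvable. If $N>0$, then $\pi_1(M)$ maps onto $G_\per$. This proves the claims about decision problems.

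Now consider $\#H(M,G)-1$, which is the sum of \eqref{e:count} over the non-trivial perfect subgroups of $G$. If $G$ is perfect, consider also $|\Aut(G)|\cdot\#Q(M,G)$. Each has the form
\[ C(n,N)=\sum_{k=1}^hc_k(n)\binom Nk, \]
where $c_1(n)\ge1$ and the $c_k(n)$ are computable, non-negative and monotone as in the proposition.

It remains to recover a count without being told $n$. Start with a 3-CNF formula with $m$ variables and $N_0$ solutions. By adding a variable with a forced value, we may assume that $N_0<2^m$. Add one further variable as a new literal in every clause. The resulting formula has $n=m+1$ variables and $N=2^m+N_0$ solutions, so $n=\lfloor\log_2N\rfloor+1$. The function
\[ N\mapsto C(\lfloor\log_2N\rfloor+1,N) \]
is strictly increasing, is at least $N$, and is computable in polynomial time. So binary search recovers $N$ from its value, and $N_0=N-2^{\lfloor\log_2N\rfloor}$.
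\end{proof}

\subsection{Proof of Theorem~\ref{th:exact}}

We now use encoding (II), with $L$ still an arbitrary perfect normal subgroup of $P$. We will impose one relation on each generator $t_i$ of $\Theta_i$, so that the maps $s_x$ admit no new solvable extensions. For $\epsilon\in\{0,1\}$, let $s_\epsilon:\pi_1(Y)*\langle t\rangle\to P$ be the map $s_x$ in the case $n=1$.

\begin{lemma}\label{l:round}
There is a product of commutators $\kappa(t)\in\pi_1(Y)*\langle t\rangle$ with the following property, for both $\epsilon=0$ and $\epsilon=1$. We have $s_\epsilon(\kappa)=a^\epsilon$, and $f(\kappa)=f(a)^\epsilon$ for every homomorphism $f$ to a small group such that $f(\ker s_\epsilon)$ is solvable.
\end{lemma}

\begin{proof}
Let $\Phi=(\pi_1(Y)*\langle t\rangle)_B$. It contains $P$ as a retract, and both $s_\epsilon$ factor through it. Let $K_0,K_1\unlhd\Phi$ be their kernels. Since $t\in K_0$ and $ta^{-1}\in K_1$, the normal subgroup $K_0K_1$ contains $a$, and hence $L$. The quotient $K_0K_1/(K_0)_\per(K_1)_\per$ is solvable and $L$ is perfect. So we can write $a=k_0k_1$ with $k_\epsilon\in(K_\epsilon)_\per$. Then $k_0\equiv a^\epsilon$ modulo $(K_\epsilon)_\per$ for both values of $\epsilon$. As $k_0$ lies in a perfect subgroup, it lifts to a product of commutators $\kappa$.
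\end{proof}

Apply the handle construction to $Y$ with $r_i=t_i\kappa(t_i)^{-1}$, obtaining $X$ and $W$. Every $s_x$ kills the $r_i$. So we may regard $s_x$ and $s_S$ as surjections defined on $\pi_1(W)$, and hence on $\pi_1(X)$. Let $\Xi$ be the kernel of $\pi_1(X)\onto\pi_1(W)$.

\begin{lemma}\label{l:rigid}
Let $x\in\{0,1\}^n$, and let $f$ be a homomorphism from $\pi_1(X)$ to a small group $G$. If $f(\ker s_x)$ is solvable, then $f$ factors through $s_x$.
\end{lemma}

\begin{proof}
First suppose that $f(\Xi)=1$, so that $f$ gives a homomorphism on $\Pi$ that kills the $r_i$. Lemma~\ref{l:round}, applied to $\pi_1(Y)*\langle t_i\rangle$, gives $f(t_i)=f(\kappa(t_i))=f(a)^{x_i}$. So $f$ factors through $s_x$.

Now suppose that $f(\Xi)\ne1$. Replacing $G$ by a quotient of the image, we may assume that $f$ is onto and that $V=f(\Xi)$ is a minimal normal subgroup. Since $\Xi\le\ker s_x$, the group $V$ is solvable, so it is a vector space over a prime field. By the first case, the induced map $\pi_1(W)\to G/V$ equals $\rho\circ s_x$ for some $\rho:P\to G/V$. This makes $V$ and its dual $V^*$ into $\pi_1(W)$-modules.

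The cellular cochain complex of $(W,Y)$ with coefficients in $V^*$ is $(V^*)^n\to(V^*)^n$, in degrees 1 and 2. The differential sends $(v_i)$ to $(c(r_i))$, where $c$ is the cocycle on $\Pi$ that vanishes on $\pi_1(Y)$ and has $c(t_i)=v_i$. The pair $(c,\rho\circ s_x)$ is a homomorphism from $\Pi$ to $V^*\rtimes(G/V)$. This group has order $|G|$, so it is small, and $\ker s_x$ has abelian image in it. Lemma~\ref{l:round} gives $c(\kappa(t_i))=0$, so $c(r_i)=v_i$. Thus the differential is the identity, and $H^*(W,Y;V^*)=0$.

By linear duality and Poincar\'e--Lefschetz duality, $H_*(W,Y;V)=0$ and $H^*(W,X;V)=0$. So restriction $H^*(W;V)\to H^*(X;V)$ is an isomorphism. Consider the exact sequence
\[ H^1(\pi_1W;V)\to H^1(\pi_1X;V)\to\Hom_{\pi_1X}(\Xi,V)\to H^2(\pi_1W;V)\to H^2(\pi_1X;V). \]
The first map is onto. The last map is injective, because $H^2(\pi_1W;V)$ injects into $H^2(W;V)$. So the middle term vanishes. But $f|_\Xi$ is a non-zero element of it.
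\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Let $A$ be prime with $\#Q(G,A)=1$. Let $L$ be the smallest normal subgroup of $P$ such that $P/L$ does not map onto $A$. It exists by Lemma~\ref{l:prime}(1). Every surjection $P\onto A$ is non-trivial on $L$, and hence on $[L,L]$. By minimality, $L$ is perfect.

Given a formula with solution set $S$, construct $X$ as above. Apply Theorem~\ref{th:filter} to the meridians of the knots $\ell_i$ together with lifts to $\pi_1(X)$ of the words of Lemma~\ref{l:local}. The result $M$ is hyperbolic, has $H_1(M)\cong H_1(Y)$, and is fibered if $b_1(Y)>0$. Let $\tilde K$ be the kernel of $s_S:\pi_1(X)\onto D_S$. We claim that homomorphisms from $\pi_1(M)$ to small groups correspond to homomorphisms $f$ from $\pi_1(X)$ with $f(\tilde K)$ solvable. All the imposed words lie in $\tilde K$, which gives one direction. Conversely, if $f$ passes the filter, then modulo the radical of its image it kills $\Xi$ and gives a map on $\Pi$ that kills $K_*$. By Lemma~\ref{l:local} this map kills $K$, so $f(\tilde K)$ is solvable.

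If such an $f$ has prime image, then it factors through $D_S$, and so through $P$ by Lemma~\ref{l:prime}. If it has solvable image, then it factors through $P$ by Lemma~\ref{l:rigid}. This proves the assertion about prime and solvable quotients.

Now let $f$ map onto $G$. Modulo the radical, $f$ equals $\beta\circ s_S$ for a surjection $\beta:D_S\onto\bar G=G/\Rad(G)$, and $\#Q(\bar G,A)=1$. The support of $\beta$ is not empty, since $P/L$ does not map onto $A$. Let $x$ be in the support, and let $U\unlhd P$ be the projection of $\ker\beta$ to coordinate $x$. If $U\ge L$, then $\ker\beta\ge[\ker\beta,L_x]=L_x$, which is false. So $P/U$ maps onto $A$. This gives a member of $Q(\bar G,A)$ in whose quotient $L_x$ survives and every other $L_{x'}$ dies. Different $x$ give different members, so the support is a single point $x$.

Therefore $f(\ker s_x)\le\Rad(G)$. By Lemma~\ref{l:rigid}, $f=\rho\circ s_x$ for a unique $\rho:P\onto G$. Conversely, for each $x\in S$ and $\rho:P\onto G$, the surjection $\rho\circ s_x$ kills $\tilde K$. The associated $\beta$ has support $\{x\}$, so these surjections are all distinct. Dividing by $|\Aut(G)|$ gives $\#Q(M,G)=N\cdot\#Q(Y,G)$.
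\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{c:pars}]
If $G$ is parsimonious, then $\#Q(M,G)$ takes every non-negative integer value on homology 3-spheres. With Theorem~\ref{th:exact}, this proves the equivalence in part 1. Suppose that $\Rad(G)=1$. Take a homology 3-sphere $Y_0$ with a surjection $\rho:\pi_1(Y_0)\onto G$, and apply Theorem~\ref{th:filter} to generators of $\ker\rho$ to obtain $Y$. A surjection from $\pi_1(Y)$ onto a small group with trivial radical corresponds to one that factors through $\rho$. So $\#Q(Y,G)=1$, and every small prime quotient of $\pi_1(Y)$ is a quotient of $G$.

For part 2, let $G=\prod_iJ_i^{m_i}$, with the $J_i$ simple and pairwise non-isomorphic. If some $m_i=1$, then part 1 applies. In general, Lemma~\ref{l:joint} gives
\[ \#Q(M,G)=\prod_i\binom{\#Q(M,J_i)}{m_i}. \]
If every $m_i\ge2$, then each factor is $0$, $1$, or at least $3$, so the product is never $2$.

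For part 3, let $G=\tilde J/Z$. If $M$ is a homology 3-sphere, then $H_1(\pi_1M)=H_2(\pi_1M)=0$. So each surjection onto $J$ lifts uniquely to every central extension of $J$, and the lift to $\tilde J$ is onto. Hence the members of $Q(M,G)$ below a given member of $Q(M,J)$ correspond to the central subgroups $Z'$ with $\tilde J/Z'\cong G$. These form the $\Aut(J)$-orbit of $Z$. If this orbit has size $k$, then $\#Q(M,G)=k\cdot\#Q(M,J)$. Since $\#Q(Y,J)=1$ for some $Y$, part 1 shows that $G$ is parsimonious exactly when $k=1$. The Schur multiplier of $\mathrm{Sz}(8)$ is $(\Z/2)^2$, and the outer automorphisms permute its three subgroups of order 2 transitively \cite{Atlas}.
\end{proof}

When $G$ is simple and $Y$ is chosen as in this proof, every non-trivial small quotient of $\pi_1(M)$ in Theorem~\ref{th:exact} maps onto $G$. So we also recover the guarantee in \cite[Thm.~1.1]{KS} that no non-trivial proper subgroup of $G$ occurs as an image.

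\begin{proof}[Proof of Corollary~\ref{c:fibered}]
Construct $Y$ as in the previous proof, but start from $Y_0\#(S^2\times S^1)$, with $\rho$ trivial on the new summand. Then $H_1(Y)\cong\Z$ and $\#Q(Y,G)=1$. The small prime quotients of $\pi_1(Y)$ are isomorphic to $G$, and its small solvable quotients are cyclic. Apply Theorem~\ref{th:exact}. A non-solvable proper subgroup of $G$ has a prime quotient smaller than $G$, so every non-surjective homomorphism $\pi_1(M)\to G$ has cyclic image. There are $|G|$ of these, since $H_1(M)\cong\Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:more}]
For part 1, let $Y$ be a connected sum of enough copies of $S^2\times S^1$ that $\pi_1(Y)$ maps onto $G$. Apply Proposition~\ref{p:count} and argue as for Theorem~\ref{th:main}. For part 2, apply Theorem~\ref{th:main} with $G=\Alt(5)$ and $B=d!$.
\end{proof}

\section{Final remarks and questions}

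\subsection{Sharper hardness}

We have not classified all parsimonious groups. The criterion in Corollary~\ref{c:pars}(1) asks for a single manifold, and we have turned it into group theory only in the cases listed. For a general perfect group with no isolated prime quotient, we prove only Theorem~\ref{th:main}.

The function that recovers the count in that theorem is not affine in general. It cannot be affine for $\Alt(5)\times\Alt(5)$, where $\#Q(M,G)$ is always a triangular number. If $\Rad(G)=1$, then the coefficients in \eqref{e:count} do not depend on $n$. We do not know whether some reduction has that property for every perfect $G$. Also, the degree of our polynomial running time grows with $B$, and we have made no attempt to reduce it.

\subsection{Other spaces}

Inserting a gadget changes the ambient manifold, so our method does not directly apply to knots in $S^3$. It would be interesting to have a filter for knot diagrams that extends \cite{KS2} beyond simple targets.

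\subsection{Solvable groups}

If $G$ is solvable, then a finitely presented group has a non-trivial homomorphism to $G$ exactly when it maps onto $\Z/p$ for some prime $p$ dividing $|G|$. This can be decided in polynomial time. So Theorem~\ref{th:main}(2) also gives the full dichotomy for this problem, both for finitely presented groups and for arbitrary 3-manifolds.

Detecting surjections from 3-manifold groups onto solvable groups remains open in general. Unless $\mathsf P=\NP$, one cannot replace ``non-solvable'' by ``non-abelian'' in Corollary~\ref{c:more}(1). Indeed, let $G$ be the group of unitriangular $3\times3$ matrices over $\Z/p$, with $p$ odd. Then $\pi_1(M)$ maps onto $G$ if and only if there are independent classes $u,v\in H^1(M;\Z/p)$ with $u\smile v=0$. By Poincar\'e duality, this says that the alternating triple cup product form vanishes on $(u,v,w)$ for all $w$. Draisma and Shaw \cite{DS} show that every alternating trilinear form in dimension at least 4 over a finite field has such a pair, and smaller dimensions can be searched directly. So for this $G$ the problem is in $\mathsf P$.

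\end{document}
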